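\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathscr V}
\newcommand{\M}{\mathcal M}
\newcommand{\Z}{\mathcal Z}
\newcommand{\K}{\mathcal K}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ws}{\overset{*}{\rightharpoonup}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diam}{diam}

\title{Mean Field Games on Large Networks:\\ Macroscopic Limits and Universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study finite horizon stochastic mean field games on networks with general Kirchhoff conditions, as the number of edges tends to infinity. The Hamiltonian is convex, and quadratic or subquadratic. Whenever the uncontrolled diffusions converge, the equilibria converge along a subsequence to an equilibrium of a macroscopic game. We identify this game and prove uniqueness for monotone couplings. No periodicity or self-similarity is assumed, and the limit state space may be Euclidean, fractal or finite. We then characterize the networks for which the limit retains from the Hamiltonian only the number $\kappa=\lim_{|p|\to\infty}H/p^2$. They include all trees of vanishing diameter and all subdiffusive networks. On such networks, the equilibrium is algebraically close to that of the purely quadratic game, and a Lipschitz Hamiltonian has no macroscopic effect.
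\end{abstract}

\section{Introduction and main results}

Mean field games (MFGs), in the form given to them by Lasry and Lions \cite{LL}, describe the equilibria of a continuum of small agents. When the agents diffuse on a network, an equilibrium solves a Hamilton-Jacobi equation and a Fokker-Planck equation with transmission conditions at the vertices. The stationary system was studied by Camilli and Marchi \cite{CM}, and by Achdou, Dao, Ley and Tchou \cite{ADLT1}. The latter authors solved the finite horizon problem for Lipschitz Hamiltonians in \cite{ADLT2}, which is our starting point, and pointed to quadratic and subquadratic Hamiltonians as the next step. Deterministic games are treated in \cite{AMMT}.

In these works the network is fixed, and the estimates depend on it. The road and data networks which motivate the theory have a very large number of edges, so one would like to know which game is seen at large scale. We are not aware of a general result on this question. Periodic homogenization of MFGs in Euclidean space is considered in \cite{CDM,LS}, in a small noise regime. Games on manifolds are proposed in \cite{BR} as models for large geometric graphs. In \cite{HC}, the large graph describes the interactions and is not the state space. On fractals, there are results for single equations: see \cite{LQ} for semilinear equations on the Sierpi\'nski gasket, and \cite{HM1,HM2} for the approximation of the Burgers equation and of linear equations by metric graphs.

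We answer the question for an arbitrary sequence of networks whose diffusions converge. The macroscopic game is determined by two linear objects, which do not depend on the costs. The first is the generator $L$ of the limit process. The second is an operator $D$ which records the oscillations of gradients (Theorem~\ref{thm:main}).

On lattices, $D$ is a partial derivative in a random direction, and the Hamiltonian is simply averaged. On many other networks, $D=0$ although $L\neq0$. Gradients are then negligible on most of the network and very large on a small part of it, which carries the Dirichlet energy. Only the behavior of the Hamiltonian at infinity survives, and the limit is a purely quadratic game (Theorems~\ref{thm:univ} and \ref{thm:criteria}). In particular, for the Lipschitz Hamiltonians of \cite{ADLT2}, the population evolves in the limit as if it had no control at all.

The proofs borrow several known devices. We use the Hopf-Cole transform, as in \cite{Gu}, and the truncation argument of Boccardo and Murat \cite{BM}. Averaging a gradient nonlinearity over linear correctors goes back, for uniformly elliptic equations, to Bensoussan, Boccardo and Murat \cite{BBM}. Lemma~\ref{lem:kato} is an analytic version of the BMO estimates for quadratic backward stochastic equations, see \cite{Te}. Theorem~\ref{thm:criteria}(ii) is a quantitative form of the singularity of energy measures \cite{Ku,KM}. Its proof combines the chaining argument of Kajino and Murugan with an iteration over scales in the manner of Bourgain \cite{Bo}.

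The rest of this section contains the setting and the statements. Section~\ref{sec:heat} gives estimates for the heat equation which hold on every network and pass to the limit. Sections~\ref{sec:HJ} and \ref{sec:FP} deal with the two equations separately, and Section~\ref{sec:MFG} with the coupled system. Universality is proved in Section~\ref{sec:univ}.

\subsection{Networks and function spaces}

\subsubsection{The geometry and the diffusion}

A network $\Gamma$ is a finite connected metric graph with oriented edges $\Gamma_\alpha$ and vertices $\nu_i$. At each vertex we are given positive numbers $p_{i\alpha}$ with sum $1$, indexed by the set $\mathcal A_i$ of adjacent edges. As in \cite{ADLT2}, $\partial$ is the derivative along the edges, $\partial_\alpha$ is the outward derivative at a vertex, and $H^k(\Gamma)$ consists of the continuous functions which are $H^k$ on each edge. By dilating each edge, we reduce its diffusion coefficient to $1$. The generator of the uncontrolled diffusion is then
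\[
Lw=\partial^2w,\qquad \dom L=\Big\{w\in H^2(\Gamma):\ \sum_{\alpha\in\mathcal A_i}p_{i\alpha}\partial_\alpha w(\nu_i)=0\ \text{ for all }i\Big\}.
\]
The Markov operators $P_t=e^{tL}$ are compact for $t>0$. They have a unique invariant probability measure $\sigma$, whose density is bounded above and away from zero \cite{ADLT1}. \emph{All norms, adjoints and densities are taken with respect to $\sigma$.} For $w\in\dom L$ and $\Theta\in C^2(\R)$, we have $\Theta(w)\in\dom L$ and
\begin{equation}\label{eq:chain}
L\Theta(w)=\Theta'(w)Lw+\Theta''(w)|\partial w|^2,\qquad \int Lw\,d\sigma=0 .
\end{equation}
In particular $\int|\partial w|^2d\sigma=-\int wLw\,d\sigma$.

The network is \emph{reversible} if there are weights $c_\alpha>0$ such that $p_{i\alpha}$ is proportional to $c_\alpha$ at each vertex. Then $\int\partial w\,\partial w'\,d\sigma=-\int w'Lw\,d\sigma$ for all $w'\in H^1(\Gamma)$. Every tree is reversible.

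\subsubsection{The MFG system on a network}

Fix $T>0$ and set $Q=\Gamma\times(0,T)$. We write $(f,g)=\int_Qfg\,d\sigma dt$. The symbol $\|\cdot\|_p$ is the $L^p$ norm in space or in space-time, according to its argument. Let
\[
\Z=L^2(0,T;\dom L)\cap H^1(0,T;L^2(\Gamma))\cap C([0,T];H^1(\Gamma)).
\]
A solution of the MFG system on $\Gamma$ consists of $v\in\Z$ and of a flow of probability densities $m\in L^2(Q)$ such that, with $g=\V[m]$,
\begin{gather}
-\partial_tv-Lv+H(x,\partial v)=g,\qquad v(T)=v_T,\label{eq:HJ}\\
\big(m,\,-\partial_tw-Lw+H_p(x,\partial v)\partial w\big)=\int m_0\,w(0)\,d\sigma\quad\text{for all }w\in\Z\text{ with }w(T)=0.\label{eq:FP}
\end{gather}
This is the system of \cite{ADLT2}. The Lebesgue density considered there is $m\,d\sigma/dx$, and its transmission conditions are encoded in \eqref{eq:FP}.

\subsection{Convergent sequences of networks}

To compare networks $\Gamma_n$, we represent them on one standard probability space $(\Omega,\sigma)$, by means of maps $\pi_n:\Omega\to\Gamma_n$ which send $\sigma$ to the invariant measure of $\Gamma_n$. Functions on $\Gamma_n$ are regarded as functions on $\Omega$, and from now on $Q=\Omega\times(0,T)$. Let $\Pi_n$ be the conditional expectation given $\pi_n$. We write $P^n_t$ for $e^{tL_n}\Pi_n$. Likewise, when $g$ and $H(\cdot,p)$ are given on $\Omega$, the equations on $\Gamma_n$ use $\Pi_ng$ and $\Pi_nH(\cdot,p)$.

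\begin{defn}
\emph{The diffusions on $\Gamma_n$ converge} if there is a strongly continuous semigroup $(P_t)_{t\ge0}$ on $L^2(\Omega)$ such that $P^n_t\to P_t$ in operator norm for each $t>0$. The projection $\Pi=P_0$ need not be the identity. We denote by $L$ the generator of $P_t$ on $\Pi L^2(\Omega)$.
\end{defn}

The operators $P_t$ and $P_t^*$ are Markov, and they are compact for $t>0$. Allowing $\Pi\ne I$ permits parts of the networks to collapse to points. We lift $w\in\dom L$ to $\Gamma_n$ by
\[
\ell_nw=(1-L_n)^{-1}\Pi_n(1-L)w .
\]
Then $\ell_nw\to w$ in $L^2(\Omega)$, and \eqref{eq:chain} gives $\|\partial\ell_nw\|_2\le\|(1-L)w\|_2$.

\begin{defn}
We write $\Gamma_n\to(L,D)$ if the diffusions converge and if there are a probability space $\widehat\Omega$ extending $\Omega$ and a linear map $D:\dom L\to L^2(\widehat\Omega)$ such that
\begin{equation}\label{eq:D}
\Psi(\partial\ell_nw)\ws\av{\Psi(Dw)}\quad\text{in }L^\infty(\Omega),\qquad\text{for all }w\in\dom L,\ \Psi\in C_b(\R).
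\end{equation}
Here $\av\cdot$ is the conditional expectation from $\widehat\Omega$ to $\Omega$. We set $\widehat Q=\widehat\Omega\times(0,T)$.
\end{defn}

By lower semicontinuity, $\|Dw\|_2\le\|(1-L)w\|_2$. The next proposition, proved in Appendix~\ref{app}, shows that convergence is a mild requirement. Its first part is in the spirit of \cite{KK}.

\begin{prop}\label{prop:compact}
(i) Any sequence of reversible networks with $\sup_n\|P^n_1\|_{L^1\to L^\infty}<\infty$ has a subsequence which can be represented so that the diffusions converge.

(ii) If the diffusions converge, then $\Gamma_n\to(L,D)$ along a subsequence, for some $D$. The networks need not be reversible.
\end{prop}

\begin{rem}\label{rem:const}
A single network, viewed as a constant sequence, converges to $(L,\partial)$ with $\widehat\Omega=\Omega$. Every statement about limits therefore applies to networks as well.
\end{rem}

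\subsection{Formal derivation of the macroscopic MFG system}

Write $H(x,p)=\kappa p^2+R(x,p)$, with $\kappa\ge0$ and $R$ subquadratic. We usually omit the variable $x$. Set
\[
u=\Phi(v):=\frac{1-e^{-\kappa v}}{\kappa}\quad(u=v\text{ if }\kappa=0),\qquad z=e^{-\kappa v}=1-\kappa u,\qquad u_T=\Phi(v_T).
\]
By \eqref{eq:chain}, equation \eqref{eq:HJ} is equivalent to
\begin{equation}\label{eq:HC}
-\partial_tu-Lu=F(g,u,\partial u),\qquad F(g,u,\xi)=(1-\kappa u)\Big(g-R\Big(\frac{\xi}{1-\kappa u}\Big)\Big).
\end{equation}
Since $F$ is subquadratic in $\xi$, it does not feel concentrations of the energy $|\partial u|^2$. We thus expect the right-hand side to converge to $\av{F(g,u,Du)}$. With $Dv:=Du/z$, the limit equation reads
\[
-\partial_tv+\kappa^{-1}e^{\kappa v}Le^{-\kappa v}+\av{R(Dv)}=g,
\]
where the second term means $-Lv$ if $\kappa=0$. The limit Fokker-Planck equation should be the adjoint of the linearization of this equation, as it is in \eqref{eq:FP}.

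\subsection{Assumptions and main results}

\subsubsection{Running assumptions (H)}

We fix $\kappa\ge0$, $\gamma\in(1,2)$, $C_0>0$ and $q\in[2,\infty]$, with conjugate exponent $q'$. Let $\M$ be the closed convex set of flows of probability densities in $L^{q'}(Q)$.

\begin{itemize}
\item[] (Hamiltonian) $H(x,p)=\kappa p^2+R(x,p)$ is measurable in $x\in\Omega$, convex and $C^1$ in $p$, and
\[
R(x,0)=0,\qquad |R_p(x,p)|\le C_0(1+|p|)^{\gamma-1}.
\]
\item[] (Heat kernel) If $q<\infty$, there is $d\in[0,2q-2)$ such that $\|P^n_t\|_{L^1\to L^\infty}\le C_0t^{-d/2}$ for $0<t\le T$. If $q=\infty$, nothing is assumed and we set $d=0$.
\item[] (Coupling operators) The maps $\V_n,\V:\M\to L^q(Q)$ are sequentially continuous from the strong to the weak-$*$ topology, and $\V_n[m_n]\ws\V[m]$ whenever $m_n\to m$ in $\M$. Moreover,
\begin{equation}\label{eq:coerc}
\|\V_n[m]\|_q^2\le C_0\big(1+(\V_n[m],m)_+\big)\qquad\text{for all }m\in\M .
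\end{equation}
\item[] (Initial and terminal data) The probability densities $m_0^n$ on $\Gamma_n$ and the functions $v^n_T\in H^1(\Gamma_n)$ are bounded by $C_0$. They converge in $L^1(\Omega)$ to $m_0$ and $v_T$.
\end{itemize}

Inequality \eqref{eq:coerc} holds for bounded couplings. It also holds for $\V[m]=f(x,m)$ with $-C\le f\le C(1+m^{1/(q-1)})$ and $q<\infty$, because then $|f|^q\le C(1+f_+m)$. The normalization $R(x,0)=0$ amounts to moving a bounded potential into the coupling. We call $\V$ \emph{monotone} if $(\V[m_1]-\V[m_2],m_1-m_2)\ge0$ on $\M$.

Unless otherwise stated, $C$ depends only on $T,\kappa,\gamma,q,d,C_0$, and never on the network.

\subsubsection{Definition of solutions and the macroscopic limit}

For $h\in L^1(Q)$ and $u_T\in L^1(\Omega)$, let
\[
S(h,u_T)(t)=P_{T-t}u_T+\int_t^TP_{s-t}h(s)\,ds,\qquad Gh=S(h,0).
\]
The same operators on $\Gamma_n$ are denoted by $S_n$ and $G_n$. We set $\K=\{h\in L^1(Q):G|h|\in L^\infty(Q)\}$. In Section~\ref{sec:heat} we extend $D$ to all functions $u=S(h,u_T)$, and show that $Du\in L^2(\widehat Q)$ when $h\in\K$ and $u_T$ is bounded.

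\begin{defn}
A solution of the \emph{macroscopic MFG system} is a pair $(v,m)\in L^\infty(Q)\times\M$ with the following two properties, in which $g=\V[m]$, $u=\Phi(v)$ and $z=e^{-\kappa v}$. First,
\begin{equation}\label{eq:MHJ}
u=S(h,\Phi(v_T)),\qquad h\in\K,\qquad h=\av{F(g,u,Du)}.
\end{equation}
Second, for every $\phi\in L^q(Q)$,
\begin{equation}\label{eq:MFP}
(m,\phi)=\int m_0\,\frac{\psi(0)}{z(0)}\,d\sigma,
\end{equation}
where $\psi$ is the solution (see Lemma~\ref{lem:diff}) of the linearized equation
\begin{equation}\label{eq:lin}
\psi=Gk,\qquad k\in\K,\qquad k=z\phi+\av{F_u(g,u,Du)}\psi+\av{F_\xi(g,u,Du)D\psi}.
\end{equation}
\end{defn}

\begin{thm}\label{thm:main}
Assume (H).
\begin{itemize}
\item[(i)] (Existence) The MFG system on $\Gamma_n$ has a solution $(v_n,m_n)$, and every solution satisfies
\[
\|v_n\|_\infty+\|\partial v_n\|_2+\|m_n\|_{q'}+\|\V_n[m_n]\|_q\le C .
\]
\item[(ii)] (Convergence) Let $\Gamma_n\to(L,D)$. Every sequence of solutions has a subsequence which converges to a solution $(v,m)$ of the macroscopic system, in the following sense:
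\[
v_n(t)\to v(t)\ \text{ in }L^1(\Omega)\text{ for all }t<T,\qquad m_n\to m\ \text{ strongly in }L^{q'}(Q),
\]
and $\Psi(\partial v_n)\ws\av{\Psi(Dv)}$ for all $\Psi\in C_b(\R)$.
\item[(iii)] (Uniqueness) If, in (ii), $\V$ is monotone, then the macroscopic system has exactly one solution and the whole sequence converges. If $\V_n$ is monotone, the solution on $\Gamma_n$ is unique.
\end{itemize}
\end{thm}

\subsubsection{Universality}

If $D=0$ and $\kappa>0$, the macroscopic system reduces to
\begin{equation}\label{eq:Schr}
\begin{cases}
-\partial_tz-Lz+\kappa\V[m]z=0,& z(T)=e^{-\kappa v_T},\\
\phantom{-}\partial_ty-L^*y+\kappa\V[m]y=0,& y(0)=m_0/z(0),\qquad m=yz,
\end{cases}
\end{equation}
understood in the mild sense. The function $R$ has disappeared. If $D=0$ and $\kappa=0$, then $m(t)=P_t^*m_0$, whatever the costs. The relevant property of a network is measured by the number
\[
\eta(\Gamma)=\sup\{\|\partial Gh\|_1:\ \|h\|_\infty\le1\}.
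\]

\begin{thm}\label{thm:univ}
Assume (H).
\begin{itemize}
\item[(i)] (Error estimate) Consider one network $\Gamma$, with a monotone coupling $\V$. Let $(v,m)$ and $(\bar v,\bar m)$ be the solutions for the Hamiltonians $H$ and $\kappa p^2$. For some $\theta>0$ depending only on $\gamma$,
\[
\|m-\bar m\|_{q'}\le C\eta(\Gamma)^\theta,\qquad
\sup_t\|v(t)-\bar v(t)\|_1\le C\eta(\Gamma)^\theta+C\|\V[m]-\V[\bar m]\|_1 .
\]
If $\kappa=0$, then $\bar m(t)=P_t^*m_0$, and the estimates hold for every solution without monotonicity.
\item[(ii)] (Characterization) If $\Gamma_n\to(L,D)$, the following are equivalent: (a) $\eta(\Gamma_n)\to0$; (b) $D=0$; (c) for all $H$, $g$ and $v_T$, the solution of \eqref{eq:MHJ} is the same as for the Hamiltonian $\kappa p^2$.
\end{itemize}
\end{thm}

We now give geometric conditions under which $\eta$ is small. In the next definition, balls refer to the path distance divided by $\diam\Gamma$. The ball $aB$ has the same center as $B$ and $a$ times its radius, and $w_B$ is the mean of $w$ on $B$.

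\begin{defn}\label{def:sub}
Fix $\beta>2$, $A\ge2$ and constants $(A_\delta)_{\delta>0}$. A reversible network is \emph{subdiffusive down to the scale $\varepsilon$} if every ball $B$ of radius $r\in[\varepsilon,1]$ has the following properties.
\begin{enumerate}
\item $\sigma(2B)\le A\sigma(B)$.
\item $\int_B|w-w_B|^2d\sigma\le Ar^\beta\int_{AB}|\partial w|^2d\sigma$ for all $w\in H^1(\Gamma)$.
\item For each $\delta>0$, there is $\chi\in H^1(\Gamma)$ with $\mathbf 1_B\le\chi\le\mathbf 1_{AB}$ such that, for all $w\in H^1(\Gamma)$,
\[
\int w^2|\partial\chi|^2d\sigma\le\delta\int_{AB}|\partial w|^2d\sigma+A_\delta r^{-\beta}\int_{AB}w^2d\sigma .
\]
\end{enumerate}
\end{defn}

These are the usual doubling, Poincar\'e and cut-off Sobolev conditions. Under doubling, the last two follow from two-sided sub-Gaussian heat kernel bounds with walk dimension $\beta$, see \cite[Section 2.2]{KM}.

\begin{thm}\label{thm:criteria}
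\begin{itemize}
\item[(i)] (Trees) If $\Gamma$ is a tree, with any Kirchhoff coefficients, then $\eta(\Gamma)\le T\diam\Gamma$.
\item[(ii)] (Subdiffusive networks) If $\Gamma$ is subdiffusive down to the scale $\varepsilon$, then $\eta(\Gamma)\le C\varepsilon^{\theta'}$, where $C$ and $\theta'>0$ depend only on $T$, $\beta$, $A$ and $(A_\delta)$.
\item[(iii)] (Finite limits) If $\Gamma_n\to(L,D)$ and $\Pi L^2(\Omega)$ has finite dimension, then $D=0$.
\end{itemize}
\end{thm}

The restriction $\beta>2$ is sharp: a fixed interval has the three properties with $\beta=2$ for every $\varepsilon$, and $\eta>0$.

\subsubsection{Examples}

The following illustrations are not used in the proofs. In the first three, the Kirchhoff coefficients at each vertex are equal.

\emph{Lattices.} Let $\Gamma_n$ be the cubic lattice of mesh $1/n$ in the torus $\mathbb T^N$. Its low eigenfunctions agree with plane waves at the vertices. One finds $L=\Delta/N$ and $Dw=\partial w/\partial x_I$, with $I$ uniform in $\{1,\dots,N\}$. For $H=H(p)$, the limit is the usual MFG system with Hamiltonian $N^{-1}\sum_iH(p_i)$.

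\emph{The Sierpi\'nski gasket.} Let $\Gamma_n$ be the gasket graph of level $n$, with edges of length $5^{-n/2}$. The limit process is Brownian motion on the gasket, see \cite{Ki,PS}. On a cell of level $k$, the squared oscillation of a function is at most $C(3/5)^k$ times its energy. Piecewise harmonic cut-off functions of level $k$ have energy at most $C(5/3)^k$. These classical facts give Definition~\ref{def:sub} with $\beta=\log5/\log2$ and $\varepsilon=2^{-n}$, and the heat kernel bound with $d=2\log3/\log5<2$. Hence $q=2$ and the congestion cost $\V[m]=m$ are allowed. For $\kappa>0$, the limit is \eqref{eq:Schr} on the gasket.

\emph{Random trees.} Give the length $n^{-3/4}$ to the edges of a uniform random tree with $n$ vertices. This is the scaling under which the walk converges to Brownian motion on the continuum random tree \cite{Cr}. The diameter is of order $n^{-1/4}$, so $\eta=O(n^{-1/4})$ in probability.

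\emph{Clusters joined by bottlenecks.} In the situation of Theorem~\ref{thm:criteria}(iii), $L$ generates a finite Markov chain. For $\kappa>0$, the limit is the finite state MFG with Hamiltonian $\kappa^{-1}\sum_jL_{ij}(e^{\kappa(v_i-v_j)}-1)$, whatever $R$ is.

\begin{rem}
We keep $H$ and $T$ fixed as the network grows. Superquadratic Hamiltonians, Hamiltonians whose strength diverges with $n$, and couplings which grow faster than \eqref{eq:coerc} permits are not covered.
\end{rem}

\section{Preliminary: the heat equation on large networks}\label{sec:heat}

For a function $f$ on $Q$ or $\widehat Q$, let $[f]=\sup_{a>0}a\cdot\operatorname{meas}\{|f|>a\}$ be its weak $L^1$ quasi-norm.

\begin{lem}\label{lem:net}
On a network, let $h\in L^2(Q)$, $u_T\in L^2(\Omega)$, $u=S(h,u_T)$ and $M=\|h\|_1+\|u_T\|_1$. Then
\begin{gather}
[\partial u]\le2\,(M\|u\|_1)^{1/2},\label{eq:weak}\\
2G\big(e^{\lambda t}|\partial u|^2\big)\le S\big(2e^{\lambda t}|uh|,\,e^{\lambda T}u_T^2\big)\qquad\text{for all }\lambda\ge0.\label{eq:energy}
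\end{gather}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:net}]
By Jensen's inequality, we may assume that the data are functions on the network. By \cite[Section 2]{ADLT2}, $u$ depends continuously on them in $L^2(0,T;H^1)\cap C([0,T];L^2)$, and
\begin{equation}\label{eq:maxreg}
\|u\|_\Z\le C_\Gamma(\|h\|_2+\|u_T\|_{H^1}).
\end{equation}
By density we may therefore assume $u\in\Z$. Then
\[
(-\partial_t-L)(e^{\lambda t}u^2)+\lambda e^{\lambda t}u^2+2e^{\lambda t}|\partial u|^2=2e^{\lambda t}uh,
\]
which gives \eqref{eq:energy}.

Next, let $\Theta''=\mathbf 1_{(-\delta,\delta)}$ and $\Theta(0)=\Theta'(0)=0$, so that $|\Theta'|\le\delta$ and $0\le\Theta(s)\le\delta|s|$. We integrate the identity $(-\partial_t-L)\Theta(u)+\Theta''(u)|\partial u|^2=\Theta'(u)h$ over $Q$, after smoothing $\Theta$. This yields $\int_{\{|u|<\delta\}}|\partial u|^2\le\delta M$. Hence
\[
\operatorname{meas}\{|\partial u|>a\}\le\frac{\|u\|_1}{\delta}+\frac{\delta M}{a^2},
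\]
and \eqref{eq:weak} follows by optimizing in $\delta$.
\end{proof}

From now on, $\Gamma_n\to(L,D)$ whenever limit objects appear. Inequality \eqref{eq:weak} shows that $D$ governs the oscillations of all solutions, and not only those of the lifts $\ell_nw$.

\begin{lem}\label{lem:conv}
The operator $D$ extends to a linear map from the functions $u=S(h,u_T)$ with $L^1$ data to the measurable functions on $\widehat Q$, and
\begin{equation}\label{eq:weakD}
[Du]\le2\,(M\|u\|_1)^{1/2},\qquad M=\|h\|_1+\|u_T\|_1 .
\end{equation}
Let $h_n\rightharpoonup h$ weakly in $L^1(Q)$, $u^n_T\to u_T$ in $L^1(\Omega)$, and $u_n=S_n(h_n,u_T^n)$.
\begin{itemize}
\item[(a)] We have $u_n(t)\to u(t)$ in $L^1(\Omega)$ for all $t<T$, and $u_n\to u$ in $L^1(Q)$. The same holds with $S$ in place of $S_n$.
\item[(b)] If each $h_n$ and $u^n_T$ is in $L^2$, then $\Psi(\partial u_n)\ws\av{\Psi(Du)}$ in $L^\infty(Q)$ for all $\Psi\in C_b(\R)$.
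\end{itemize}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:conv}]
\emph{Step 1: Proof of (a).} The terms $P^n_{T-t}u^n_T$ converge, because the operators are contractions of $L^1$ which converge on $L^2$. Let $\zeta_n$ be the sign of $G_nh_n(t)-Gh(t)$, and extract a subsequence such that $\zeta_n\ws\zeta$. For $s>t$, norm convergence and the compactness of $P^*_{s-t}$ give $(P^n_{s-t})^*\zeta_n\to P^*_{s-t}\zeta$ in $L^2$. These functions are bounded by $1$, and $(h_n)$ is uniformly integrable. Therefore
\[
\int\zeta_nG_nh_n(t)\,d\sigma=\int_t^T\!\!\int h_n(s)\,(P^n_{s-t})^*\zeta_n\,d\sigma ds\longrightarrow\int\zeta\,Gh(t)\,d\sigma .
\]
The integrals $\int\zeta_nGh(t)\,d\sigma$ have the same limit, so $\|G_nh_n(t)-Gh(t)\|_1\to0$. Dominated convergence gives the convergence in $L^1(Q)$. The proof for $S$ is identical.

\emph{Step 2: Smooth functions.} Let $w\in C^1([0,T];\dom L)$ and $h_w=-\partial_tw-Lw$. Then $\ell_nw=S_n(h_{w,n},\ell_nw(T))$, where
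\[
h_{w,n}=-\ell_n\partial_tw+(1-L)w-\ell_nw\longrightarrow h_w\quad\text{in }L^2(Q).
\]
By \eqref{eq:D} at each time, $\Psi(\partial\ell_nw)\ws\av{\Psi(Dw)}$ in $L^\infty(Q)$. It follows that $[Dw]\le\liminf_n[\partial\ell_nw]$. Thus \eqref{eq:weak} gives \eqref{eq:weakD} for $w$, with $M_w=\|h_w\|_1+\|w(T)\|_1$.

\emph{Step 3: Extension of $D$, and proof of (b).} Approximate $\Pi h$ and $\Pi u_T$ in $L^1$ by elements of $C^1([0,T];\dom L^2)$ and of $\dom L^2$. We obtain functions $w^j$ as in Step 2, with $w^j\to u$ in $L^1(Q)$ and $\limsup_jM_{w^j}\le M$. By Step 2 applied to differences, $Dw^j$ converges in measure. For the same reason, the limit is the same for all sequences which converge to $u$ in $L^1(Q)$ with $M_{w^j}$ bounded. We call it $Du$. It is linear in $u$ and satisfies \eqref{eq:weakD}.

The data of $u_n-\ell_nw^j$ are bounded in $L^1$ as $n\to\infty$, by a constant $M'$ independent of $j$. By \eqref{eq:weak} and (a),
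\[
\limsup_n\,[\partial u_n-\partial\ell_nw^j]\le2\,(M'\|u-w^j\|_1)^{1/2},
\]
which tends to $0$ as $j\to\infty$. This proves (b) for bounded Lipschitz $\Psi$. The general case follows because $[\partial u_n]$ is bounded.
\end{proof}

To close the estimates we use the weighted norms
\[
|a|_\lambda=\big\|e^{\lambda t}G(e^{-\lambda t}|a|)\big\|_\infty=\Big\|\int_t^Te^{-\lambda(s-t)}P_{s-t}|a(s)|\,ds\Big\|_\infty,\qquad\lambda>0 .
\]
The heat kernel bound in (H) passes to the limit, and by interpolation $\|P_t\|_{L^q\to L^\infty}\le Ct^{-d/(2q)}$. Note that $\delta_0:=1/q'-d/(2q)$ is positive. H\"older's inequality gives
\begin{equation}\label{eq:small}
|g|_\lambda\le C\lambda^{-\delta_0}\|g\|_q,\qquad \big||a|^s\big|_\lambda\le\lambda^{s-1}\big\|G|a|\big\|_\infty^s\quad(0<s<1).
\end{equation}

\begin{lem}\label{lem:kato}
(a) If $h\in\K$, $u_T\in L^\infty$ and $u=S(h,u_T)$, then \eqref{eq:energy} holds with $\av{|Du|^2}$ in place of $|\partial u|^2$. In particular,
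\[
\|Du\|_2^2\le\big\|G\av{|Du|^2}\big\|_\infty\le\big(\|u_T\|_\infty+\|G|h|\|_\infty\big)^2 .
\]
(b) Let $f,k\in\K$ and $g\in L^q(Q)$, and let $W\ge0$ be a function on $\widehat Q$ with $\av{W^2}\in\K$. Suppose that $\psi=Gk$ satisfies
\[
|k|\le|f|+C_1\big(|g|+\av{W^\gamma}\big)|\psi|+C_1\av{W^{\gamma-1}|D\psi|}.
\]
Then $\|G|k|\|_\infty\le C\|G|f|\|_\infty$, where $C$ also depends on $C_1$ and on bounds for $\|g\|_q$ and $\|G\av{W^2}\|_\infty$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:kato}]
(a) For bounded $h$, write \eqref{eq:energy} for $u_n=S_n(h,u_T)$ and replace $|\partial u_n|^2$ by $\min(|\partial u_n|^2,j)$. Let $n\to\infty$, using both parts of Lemma~\ref{lem:conv}, and then let $j\to\infty$. For $h\in\K$, truncate $h$. The corresponding solutions are uniformly bounded and converge in $L^1$, and their gradients converge in measure by \eqref{eq:weakD}. Fatou's lemma gives the inequality. For the last assertion, take $\lambda=0$ and note that $\int Ga(0)\,d\sigma=\int_Qa$.

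(b) Let $N=\|e^{\lambda t}G|k|\|_\infty$, which is finite. Then $|\psi|\le Ne^{-\lambda t}$, and (a) gives
\[
e^{\lambda t}G\big(e^{\lambda t}\av{|D\psi|^2}\big)\le Ne^{\lambda t}G|k|\le N^2 .
\]
Apply $e^{\lambda t}G$ to the hypothesis, and use the Cauchy-Schwarz inequality in the last term:
\[
N\le e^{\lambda T}\|G|f|\|_\infty+C_1\Big(|g|_\lambda+|\av{W^\gamma}|_\lambda+|\av{W^{2\gamma-2}}|_\lambda^{1/2}\Big)N .
\]
Both $\gamma$ and $2\gamma-2$ are smaller than $2$. By Jensen's inequality and \eqref{eq:small}, the coefficient of $N$ on the right is at most $1/2$ for large $\lambda$.
\end{proof}

\section{The Hamilton-Jacobi equation}\label{sec:HJ}

In this section and the next one, the running cost $g\in L^q(Q)$ is given. The constants $C$ may also depend on a bound for $\|g\|_q$.

\subsection{Existence and uniform estimates on a network}

\begin{thm}\label{thm:HJnet}
On a network, \eqref{eq:HJ} has a unique solution $v\in\Z$. The functions $u=\Phi(v)$ and $h=F(g,u,\partial u)$ satisfy
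\begin{equation}\label{eq:unif}
\|v\|_\infty+\big\|G|\partial u|^2\big\|_\infty+\|\partial u\|_2+\big\|G|h|\big\|_\infty+\|h\|_{2/\gamma}\le C .
\end{equation}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:HJnet}]
\emph{Step 1: A priori estimates.} Let $v$ be a solution of class $\Z$ on an interval ending at $T$. Choose $\Lambda$ such that $|H|\le\Lambda(1+p^2)$. By \eqref{eq:chain}, both functions $y=e^{\pm\Lambda v}$ satisfy $-\partial_ty-Ly\le\Lambda(\Lambda+|g|)y$. Hence
\[
\|e^{\lambda t}y\|_\infty\le e^{\lambda T+\Lambda C_0}+\Lambda\big|\Lambda+|g|\big|_\lambda\,\|e^{\lambda t}y\|_\infty .
\]
Taking $\lambda$ large in \eqref{eq:small}, we get $\|v\|_\infty\le C$. Thus $z$ lies between two positive constants, and $|h|\le C(1+|g|+|\partial u|^\gamma)$. By \eqref{eq:energy} and Young's inequality,
\[
2G|\partial u|^2\le C+CG|\partial u|^\gamma\le C+G|\partial u|^2 .
\]
All the bounds in \eqref{eq:unif} follow, since $2/\gamma<2\le q$.

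\emph{Step 2: Existence.} In this step the constants depend on the network. The Gagliardo-Nirenberg inequalities on each edge give
\[
\|\partial w\|_6\le C_\Gamma\|w\|_\Z,\qquad\|\partial w\|_4^2\le C_\Gamma\|w\|_\infty\|w\|_\Z .
\]
On a time interval of length $\tau$ we thus have $\|\partial w\|_4\le C_\Gamma\tau^{1/12}\|w\|_\Z$. Moreover,
\[
\|H(\partial v)-H(\partial v')\|_2\le C\big\|1+|\partial v|+|\partial v'|\big\|_4\,\|\partial v-\partial v'\|_4 .
\]
By \eqref{eq:maxreg} and the contraction principle, there is a unique local solution. It can be continued as long as $\|v(t)\|_{H^1}$ stays bounded. By \eqref{eq:HC}, \eqref{eq:maxreg} and Step 1,
\[
\|u\|_\Z\le C_\Gamma(1+\|\partial u\|_4^\gamma)\le C_\Gamma(1+\|u\|_\Z^{\gamma/2}).
\]
Since $\gamma<2$, the solution is global.
\end{proof}

\subsection{The macroscopic equation}

With $p=\xi/(1-\kappa u)$, we have $F_u=-\kappa(g-R(p)+pR_p(p))$ and $F_\xi=-R_p(p)$. As long as $1-\kappa u$ stays in a compact subset of $(0,\infty)$, it follows that
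\begin{equation}\label{eq:dF}
|F_u|\le C\big(|g|+(1+|\xi|)^\gamma\big),\qquad|F_\xi|\le C(1+|\xi|)^{\gamma-1}.
\end{equation}

\begin{thm}\label{thm:HJlim}
Equation \eqref{eq:MHJ} has a unique bounded solution $v=v^g$, and $\|v\|_\infty+\|G|h|\|_\infty\le C$. Let $g_n\ws g$ in $L^q(Q)$, and let $v_n$ solve \eqref{eq:HJ} on $\Gamma_n$ with running cost $g_n$. Then $v_n(t)\to v^g(t)$ in $L^1(\Omega)$ for all $t<T$, and $\Psi(\partial v_n)\ws\av{\Psi(Dv^g)}$ for all $\Psi\in C_b(\R)$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:HJlim}]
Let $u^1,u^2$ correspond to two solutions. By \eqref{eq:dF}, Lemma~\ref{lem:kato}(b) applies to $\psi=u^1-u^2$, with $f=0$ and $W=1+|Du^1|+|Du^2|$. This proves uniqueness.

By \eqref{eq:unif}, along a subsequence, $h_n=F(g_n,u_n,\partial u_n)$ and $|h_n|$ converge weakly in $L^{2/\gamma}$ to functions $h$ and $h^*\ge|h|$. Lemma~\ref{lem:conv}(a) shows that $u_n\to u=S(h,\Phi(v_T))$ and that $Gh^*\le C$. In particular $h\in\K$. The functions $z_n$ lie between two positive constants and converge to $z$ in measure. Hence $v=\Phi^{-1}(u)$ is bounded, and $z_ng_n\rightharpoonup zg$.

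By Lemma~\ref{lem:conv}(b), the Young measure of $(z_n,\partial u_n)$ is the conditional law of $(z,Du)$. The functions $z_nR(\partial u_n/z_n)$ are uniformly integrable. By the fundamental theorem on Young measures \cite{CRV}, they converge weakly in $L^1$ to $z\av{R(Du/z)}$. The same theorem gives the limit of $\Psi(\partial v_n)$. Thus $h=\av{F(g,u,Du)}$, and $v$ is a solution. By uniqueness, the whole sequence converges.
\end{proof}

\section{The Fokker-Planck equation}\label{sec:FP}

The optimal drifts need not be uniformly bounded, and they may concentrate. We avoid passing to the limit in \eqref{eq:FP} by recovering the density as the derivative of the average optimal cost
\[
U(g)=\int m_0\,v^g(0)\,d\sigma .
\]
The same functional on $\Gamma_n$ is denoted by $U_n$. By Theorem~\ref{thm:HJlim},
\begin{equation}\label{eq:Uconv}
U_n(g_n)\to U(g)\qquad\text{whenever }g_n\ws g\text{ in }L^q(Q).
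\end{equation}

\begin{thm}\label{thm:FP}
For $v=v^g$, equation \eqref{eq:MFP} has a unique solution $m^g\in\M$. It is the G\^ateaux derivative of $U$ at $g$, and
\begin{equation}\label{eq:super}
U(g')\le U(g)+(m^g,g'-g)\qquad\text{for all }g'\in L^q(Q).
\end{equation}
If $g_n\ws g$, then the corresponding solutions $m_n$ of \eqref{eq:FP} on $\Gamma_n$ converge to $m^g$ strongly in $L^{q'}(Q)$.
\end{thm}

The proof relies on two lemmas.

\begin{lem}\label{lem:FPnet}
On a network, \eqref{eq:FP} has a unique solution $m^g\in L^2(Q)$. It belongs to $\M$, satisfies \eqref{eq:super}, and $\|m^g\|_{q'}\le C$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:FPnet}]
Since $v\in\Z$, the function $b=H_p(\partial v)$ belongs to $L^2(0,T;L^\infty)$. For bounded $b$, \cite[Section 3]{ADLT2} provides a weak solution which is a flow of probability densities. Its energy inequality and Gronwall's lemma bound it in $L^\infty(0,T;L^2)$, in terms of $\Gamma$, $m_0$ and $\int_0^T\|b(t)\|_\infty^2dt$. Truncating $b$ and taking a weak limit, we obtain a solution $m^g\in\M\cap L^2(Q)$.

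The operator $-\partial_t-L+b\partial$ maps $\{w\in\Z:w(T)=0\}$ onto $L^2(Q)$. Indeed, by \eqref{eq:maxreg}, $b\partial$ is a small perturbation on short time intervals. This gives uniqueness.

By convexity of $H$, the function $w=v^{g'}-v^g$ satisfies $-\partial_tw-Lw+b\partial w\le g'-g$. Using it in \eqref{eq:FP}, we get \eqref{eq:super}. Finally, \eqref{eq:super} and \eqref{eq:unif} give $(m^g,\phi)\ge-C$ whenever $\|\phi\|_q\le1$, so $\|m^g\|_{q'}\le C$.
\end{proof}

\begin{lem}\label{lem:diff}
For $\phi\in L^q(Q)$, equation \eqref{eq:lin} has a unique solution $\psi$, and
\[
U'(g)\phi:=\lim_{s\to0}\frac{U(g+s\phi)-U(g)}s=\int m_0\,\frac{\psi(0)}{z(0)}\,d\sigma .
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:diff}]
Uniqueness follows from \eqref{eq:dF} and Lemma~\ref{lem:kato}(b). For $0<|s|\le1$, let $u^s$ and $z^s$ correspond to the cost $g+s\phi$. Then $\psi^s=(u^s-u)/s=Gk^s$, where $k^s\in\K$ and
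\begin{equation}\label{eq:quot}
k^s=z^s\phi+\av{a^s}\psi^s+\av{b^sD\psi^s}.
\end{equation}
Here $a^s$ and $b^s$ are the means of $F_u(g,\cdot,\cdot)$ and $F_\xi(g,\cdot,\cdot)$ on the segment from $(u,Du)$ to $(u^s,Du^s)$.

Lemma~\ref{lem:kato}, with $W=1+|Du|+|Du^s|$, bounds $\|G|k^s|\|_\infty$, $\|\psi^s\|_\infty$ and $\|D\psi^s\|_2$ independently of $s$. Hence $u^s\to u$ uniformly and $Du^s\to Du$ in $L^2$. It follows that $a^s\to F_u$ and $b^s\to F_\xi$ in measure. By \eqref{eq:dF}, the functions $a^s\psi^s$, $b^sD\psi^s$ and $k^s$ are bounded in $L^{2/\gamma}$.

Along a subsequence, $k^s\rightharpoonup k$, and $k\in\K$ as in the proof of Theorem~\ref{thm:HJlim}. By Lemma~\ref{lem:conv}(a), $\psi^s\to\psi=Gk$ in $L^1(Q)$ and at $t=0$. By \eqref{eq:weakD}, $D\psi^s\to D\psi$ in measure. Vitali's theorem now allows us to pass to the limit in \eqref{eq:quot}, so $\psi$ solves \eqref{eq:lin}. By uniqueness, the whole family converges. The formula follows because $(\Phi^{-1})'(u)=1/z$.
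\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FP}]
Let $g_n\ws g$ and $\phi_n\ws\phi$ in $L^q(Q)$. For $s>0$, Lemma~\ref{lem:FPnet} gives
\[
\frac{U_n(g_n+s\phi_n)-U_n(g_n)}s\le(m_n,\phi_n)\le\frac{U_n(g_n)-U_n(g_n-s\phi_n)}s .
\]
Let $n\to\infty$ using \eqref{eq:Uconv}, and then $s\to0$ using Lemma~\ref{lem:diff}. We obtain
\begin{equation}\label{eq:pair}
(m_n,\phi_n)\to U'(g)\phi .
\end{equation}
Taking $\phi_n=\phi$ shows that $(m_n)$ is weakly Cauchy in $L^{q'}(Q)$. This space is weakly sequentially complete, also when $q'=1$. Hence $m_n$ converges weakly to some $m^g\in\M$, which satisfies \eqref{eq:MFP}. That identity determines $m^g$, and \eqref{eq:super} passes to the limit.

Finally, choose $\|\phi_n\|_q\le1$ with $(m_n-m^g,\phi_n)=\|m_n-m^g\|_{q'}$. Along any subsequence on which $\phi_n$ converges weakly-$*$, this quantity tends to $0$ by \eqref{eq:pair}. The convergence is therefore strong.
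\end{proof}

\section{Existence, convergence and uniqueness for the MFG system (Proof of Theorem~\ref{thm:main})}\label{sec:MFG}

On a network as well as in the limit, the solutions of the MFG system are the pairs $(v^g,m^g)$ such that $g=\V[m^g]$.

\begin{proof}[Proof of existence in Theorem~\ref{thm:main}]
We drop the index $n$. Suppose that $m=m^g$ with $g=s\V[m]$ and $s\in[0,1]$. Let $m^0$ be the flow for the zero running cost. Using \eqref{eq:super} twice, we find
\[
(m,g)\le U(g)-U(0)\le(m^0,g)\le C\|g\|_q .
\]
If $s>0$, we divide by $s$, and \eqref{eq:coerc} gives $\|\V[m]\|_q\le C$. Thus $\|g\|_q\le C$ for every $s$. By Lemma~\ref{lem:FPnet}, $\|m\|_{q'}\le C_*$ for some $C_*$ independent of $s$ and of the network. For $s=1$, these bounds and \eqref{eq:unif} give the estimate in (i).

Let $\chi:[0,\infty)\to[0,1]$ be continuous, compactly supported and equal to $1$ on $[0,C_*]$. Define $\mathcal T:\M\to\M$ by $\mathcal T(m)=m^g$, where $g=\chi(\|m\|_{q'})\V[m]$. By \eqref{eq:coerc}, these costs $g$ form a bounded subset of $L^q(Q)$. By Theorem~\ref{thm:FP} and Remark~\ref{rem:const}, the map $g\mapsto m^g$ turns weak-$*$ convergence into strong convergence. Hence $\mathcal T$ is continuous and has a relatively compact range. Schauder's theorem provides a fixed point $m$. By the first paragraph, $\|m\|_{q'}\le C_*$, so $g=\V[m]$.
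\end{proof}

\begin{proof}[Proof of convergence in Theorem~\ref{thm:main}]
By (i), a subsequence of $g_n=\V_n[m_n]$ converges weakly-$*$ to some $g$. Theorems~\ref{thm:HJlim} and \ref{thm:FP} show that $(v_n,m_n)\to(v^g,m^g)$ in the stated sense. Since $m_n$ converges strongly, (H) gives $g=\V[m^g]$.
\end{proof}

\begin{proof}[Proof of uniqueness in Theorem~\ref{thm:main}]
We use the Lasry-Lions argument in a dual form. Consider two solutions, with densities $m_1,m_2$ and costs $g_1,g_2$. For $\phi\in L^q(Q)$, two applications of \eqref{eq:super} give
\begin{align*}
U(g_2+\phi)&\le U(g_1)+(m_1,g_2+\phi-g_1)\\
&\le U(g_2)-(m_1-m_2,g_1-g_2)+(m_1,\phi)\le U(g_2)+(m_1,\phi).
\end{align*}
Thus $m_1$ is a supergradient of $U$ at $g_2$. Since $U$ has the derivative $m_2$ there, $m_1=m_2$. Then $g_1=g_2$ and $v_1=v_2$. By Remark~\ref{rem:const}, the argument applies to networks too.
\end{proof}

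\section{Universality (Proofs of Theorems~\ref{thm:univ} and \ref{thm:criteria})}\label{sec:univ}

\subsection{Comparison with the quadratic game}

\begin{proof}[Proof of the error estimate in Theorem~\ref{thm:univ}]
By the uniform bounds, we may assume that $\eta=\eta(\Gamma)$ is small. Bars refer to the Hamiltonian $\kappa p^2$. In Steps 1--3, $g$ and $\bar g$ are arbitrary costs in a fixed ball of $L^q(Q)$.

\emph{Step 1: The remainder $R(\partial v)$ is small.} Let $u=S(h,u_T)$ be as in Theorem~\ref{thm:HJnet}. For $j\ge1$, let $h_j$ be the truncation of $h$ at the levels $\pm j$. Set $w(t)=P_{T-t}u_T$ and $\chi(t)=\min(1,j(T-t))$. Since $\chi w=G(-\chi'w)$, we can write
\[
u=G(h_j-\chi'w)+G(h-h_j)+(1-\chi)w .
\]
By the definition of $\eta$, the gradient of the first term has $L^1$ norm at most $Cj\eta$. By \eqref{eq:weak} and \eqref{eq:unif},
\[
[\partial G(h-h_j)]\le C\|h-h_j\|_1\le Cj^{1-2/\gamma}.
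\]
Finally, $\|(1-\chi)\partial w\|_1\le j^{-1/2}\|\partial w\|_2\le Cj^{-1/2}$. Choosing $j=\eta^{-1/2}$, we get $[\partial u]\le C\eta^{\theta_0}$ with $\theta_0=\min(1/4,1/\gamma-1/2)$.

We now use the interpolation inequality $\|f\|_\gamma^\gamma\le C[f]^{2-\gamma}\|f\|_2^{2\gamma-2}$ and the bound $|R(p)|\le C(|p|+|p|^\gamma)$. They give
\begin{equation}\label{eq:Rsmall}
\|R(\partial v)\|_1\le C\eta^{2\theta},\qquad2\theta=\theta_0(2-\gamma)/\gamma .
\end{equation}

\emph{Step 2: The value functions.} Let $\bar u$ correspond to $\kappa p^2$ and $\bar g$. The difference $\zeta=u-\bar u$ satisfies
\[
\zeta=G(f-\kappa\bar g\zeta),\qquad f=z\big(g-\bar g-R(\partial v)\big).
\]
The first bound in \eqref{eq:small} also holds for $P_t^*$, with time reversed. By duality, for all $a\ge0$,
\[
(e^{\lambda t}|\bar g|,Ga)\le C\lambda^{-\delta_0}(e^{\lambda t},a).
\]
We apply this with $a=|f|+\kappa|\bar g\zeta|$ and $\lambda$ large, and obtain $\|\bar g\zeta\|_1\le C\|f\|_1$. Hence $\sup_t\|\zeta(t)\|_1\le C\|f\|_1$. By \eqref{eq:Rsmall},
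\begin{equation}\label{eq:vdiff}
\sup_t\|v^g(t)-\bar v^{\bar g}(t)\|_1\le C\eta^{2\theta}+C\|g-\bar g\|_1 .
\end{equation}
This is the second estimate of the theorem. Taking $g=\bar g$, we also see that $|U-\bar U|\le\omega:=C\eta^{2\theta}$ on the ball.

\emph{Step 3: Smoothness of $\bar U$.} Let $\|\phi\|_q\le1$, and let $\zeta$ now be the change in $\bar u$ when $\bar g$ is replaced by $\bar g+\phi$. Let $\psi$ solve \eqref{eq:lin} with $R=0$ and the cost $\bar g$. Then
\[
\zeta=G\big(\bar z\phi-\kappa(\bar g+\phi)\zeta\big),\qquad\zeta-\psi=G\big(-\kappa\phi\zeta-\kappa\bar g(\zeta-\psi)\big).
\]
Lemma~\ref{lem:kato}(b) gives $\|\zeta\|_\infty\le C\|\phi\|_q$, and then $\|\zeta-\psi\|_\infty\le C\|\phi\|_q^2$. By Taylor's formula for $\Phi^{-1}$,
\begin{equation}\label{eq:C11}
\bar U(\bar g+\phi)\ge\bar U(\bar g)+(\bar m^{\bar g},\phi)-C\|\phi\|_q^2 .
\end{equation}

\emph{Step 4: The densities.} Take $g=\V[m]$ and $\bar g=\V[\bar m]$, which are bounded by Theorem~\ref{thm:main}(i). Using \eqref{eq:super} for $U$ and then for $\bar U$, we obtain, for $\|\phi\|_q\le1$,
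\begin{align*}
\bar U(\bar g+\phi)&\le U(g)+(m,\bar g+\phi-g)+\omega\\
&\le\bar U(\bar g)-(m-\bar m,g-\bar g)+(m,\phi)+2\omega .
\end{align*}
By monotonicity and \eqref{eq:C11}, $(\bar m-m,\phi)\le2\omega+C\|\phi\|_q^2$. Taking the supremum over $\|\phi\|_q=\omega^{1/2}$ yields $\|m-\bar m\|_{q'}\le C\omega^{1/2}\le C\eta^\theta$.

If $\kappa=0$, then $\bar m(t)=P_t^*m_0$ for every cost. We may then take $\bar g=g$ in this step, and monotonicity is not needed.
\end{proof}

\begin{proof}[Proof of the characterization in Theorem~\ref{thm:univ}]
We first note that (b) is equivalent to
\begin{equation}\label{eq:b'}
DGh=0\qquad\text{for all }h\in L^\infty(Q).
\end{equation}
Indeed, (b) implies \eqref{eq:b'} by the construction in Lemma~\ref{lem:conv}. Conversely, \eqref{eq:b'} extends to all $h\in L^1(Q)$ by \eqref{eq:weakD}, and $(T-t)w$ is of the form $Gh$ for each $w\in\dom L$.

By Lemma~\ref{lem:conv}(b), (a) implies \eqref{eq:b'}. Assume \eqref{eq:b'} and let $\|h_n\|_\infty\le1$. Along any subsequence on which $h_n$ converges weakly, $\partial G_nh_n\to0$ in measure by the same lemma. These gradients are bounded in $L^2$, so they tend to $0$ in $L^1$. This proves (a).

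Clearly (b) implies (c). Assume (c), and take $H(p)=\sqrt{1+p^2}-1$, $v_T=0$ and $g$ bounded. Then $v=Gg$, and also $v=G(g-\av{H(Dv)})$. Hence $\int_Q\av{H(DGg)}=0$, which gives \eqref{eq:b'}.
\end{proof}

\subsection{Networks on which gradients concentrate}

The main step in the proof of Theorem~\ref{thm:criteria} is the following elliptic estimate.

\begin{lem}\label{lem:sub}
If $\Gamma$ is subdiffusive down to the scale $\varepsilon$, then
\[
\|\partial w\|_1\le C\varepsilon^{\theta'}\big(\|\partial w\|_2+\|Lw\|_2\big)\qquad\text{for all }w\in\dom L,
\]
where $C$ and $\theta'>0$ depend only on $\beta$, $A$ and $(A_\delta)$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:sub}]
Let $\rho\le1/(48A)$ be a small number, to be fixed below. By \cite[Theorem 2.2]{HK}, there are nested Borel partitions $\mathcal P_k$ of $\Gamma$, $k\ge0$, such that each cell $K\in\mathcal P_k$ satisfies $B(x_K,\rho^k/3)\subset K\subset B(x_K,2\rho^k)$ for some point $x_K$. Let $E(K)$ be the mean of $|\partial w|^2$ on $K$, and set
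\[
I_k=\sum_{K\in\mathcal P_k}\sigma(K)E(K)^{1/2}.
\]
By the Cauchy-Schwarz inequality, $\|\partial w\|_1\le I_k\le\|\partial w\|_2$. For the same reason, subdividing a cell does not increase its contribution to the sum.

\emph{Claim.} There are $\rho$ and $\tau\in(0,1/8]$ with the following property. Let $r=\rho^k$ with $\rho r\ge3\varepsilon$, and let $K\in\mathcal P_k$ satisfy $r^\beta\int_K|Lw|^2<\int_K|\partial w|^2$. Then the children $K'\in\mathcal P_{k+1}$ of $K$ satisfy
\begin{equation}\label{eq:loss}
\sum_{K'}\sigma(K')E(K')^{1/2}\le(1-\tau)\sigma(K)E(K)^{1/2}.
\end{equation}

\emph{Step 1: If \eqref{eq:loss} fails, the energy is evenly spread.} Normalize $w$ so that $E(K)=1$. Failure of \eqref{eq:loss} means that
\[
\sum_{K'}\sigma(K')\big(E(K')^{1/2}-1\big)^2<2\tau\sigma(K).
\]
By doubling, $\sigma(K')\ge c(\rho)\sigma(K)$ for some $c(\rho)\in(0,1]$. With $\tau=c(\rho)/8$, every child therefore satisfies $1/4\le E(K')\le4$. In the next two steps, the constants $c$ and $C$ do not depend on $\rho$.

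\emph{Step 2: The oscillation of $w$ is then small.} Set $s=\rho r$ and $B=B(x_K,r/(6A))$. For $y\in AB$, the ball $B(y,2As)$ lies in $K$. The children which meet it lie in $B(y,(2A+4)s)$, so its energy is at most $C\sigma(B(y,s))$. The Poincar\'e inequality gives
\[
\int_{B(y,2s)}|w-w_{B(y,2s)}|^2d\sigma\le Cs^\beta\sigma(B(y,s)).
\]
Thus the means of $w$ on $B(y,s)$ and $B(y',s)$ differ by at most $Cs^{\beta/2}$ when $y'$ is within distance $s$ of $y$. A geodesic from $x_K$ to $y$ stays in $AB$ and is covered in at most $1/\rho$ such steps. Subtract a constant from $w$ so that $w_{B(x_K,s)}=0$. Then
\[
\int_{B(y,s)}w^2d\sigma\le C\rho^{-2}s^\beta\sigma(B(y,s))\qquad\text{for all }y\in AB .
\]
Summing over a maximal $s$-separated subset of $AB$ and using doubling, we obtain
\begin{equation}\label{eq:osc}
\int_{AB}w^2d\sigma\le C\rho^{\beta-2}r^\beta\sigma(K).
\end{equation}

\emph{Step 3: The contradiction.} Let $\chi$ be the cut-off function for $B$ and $\delta$. Testing $Lw$ against $\chi^2w$, and using \eqref{eq:osc} and the hypothesis on $K$, we find
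\[
\int_B|\partial w|^2\le4\int w^2|\partial\chi|^2+2\int_{AB}|w||Lw|\le\Big(4\delta+CA_\delta\rho^{\beta-2}+C\rho^{(\beta-2)/2}\Big)\sigma(K).
\]
On the other hand, the children which meet $\frac12B$ lie in $B$. Hence $\int_B|\partial w|^2\ge\frac14\sigma(\frac12B)\ge c\,\sigma(K)$. Since $\beta>2$, this is impossible if we choose first $\delta$ and then $\rho$ small enough. The claim is proved.

\emph{Step 4: Iteration.} By the Cauchy-Schwarz inequality, the cells of $\mathcal P_k$ which violate the hypothesis of the claim contribute at most $\rho^{k\beta/2}\|Lw\|_2$ to $I_k$. Therefore
\[
I_{k+1}\le(1-\tau)I_k+\rho^{k\beta/2}\|Lw\|_2\qquad\text{as long as }\rho^{k+1}\ge3\varepsilon .
\]
Since $\rho^{\beta/2}<1/2<1-\tau$, we get $I_k\le C(1-\tau)^k(\|\partial w\|_2+\|Lw\|_2)$ whenever $k=0$ or $\rho^k\ge3\varepsilon$. The largest such $k$ gives the lemma, with $\theta'=\log(1-\tau)/\log\rho$.
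\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criteria}]
On a reversible network, $L$ is self-adjoint. The spectral theorem then gives $\|LGh\|_2\le\|h\|_2$ and $\|\partial Gh\|_2\le T^{1/2}\|h\|_2$. Part (ii) follows by integrating Lemma~\ref{lem:sub} in time.

On a tree, for each $w\in\dom L$ there is a Lipschitz function $\zeta$ with $\partial\zeta=\operatorname{sign}\partial w$ and $|\zeta|\le\diam\Gamma$. Hence
\[
\|\partial w\|_1=-\int\zeta Lw\,d\sigma\le\diam\Gamma\,\|Lw\|_1 .
\]
For $\|h\|_\infty\le1$ we have $\|LGh\|_1\le T$, which proves (i).

For (iii), note that $\Pi$ is a Markov projection preserving $\sigma$, hence a conditional expectation. So each $w\in\dom L$ takes finitely many values. Choose $\Theta\in C_c^2(\R)$ such that $\Theta(s)=s$ and $\Theta'(s)=0$ at these values, and set $w_n=\ell_nw-\Theta(\ell_nw)$. Then $w_n\to0$ in $L^1$, and $L_nw_n$ is bounded in $L^1$ by \eqref{eq:chain}. We apply \eqref{eq:weak} to the time-independent function $w_n=S_n(-L_nw_n,w_n)$. It shows that
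\[
\partial w_n=\big(1-\Theta'(\ell_nw)\big)\partial\ell_nw\longrightarrow0\quad\text{in measure}.
\]
Since $\Theta'(\ell_nw)\to0$ in measure, so does $\partial\ell_nw$. Thus $Dw=0$.
\end{proof}

\appendix
\section{Compactness of sequences of networks}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:compact}]
(i) Let $(\lambda^n_k,e^n_k)_{k\ge1}$ be the eigenvalues of $-L_n$, in increasing order, and orthonormal eigenfunctions. Let $C_1=\sup_n\|P^n_1\|_{L^1\to L^\infty}$. The trace of $P^n_1$ is at most $C_1$, so $\lambda_k^n\ge\log(k/C_1)$. Moreover, $\|e^n_k\|_\infty\le C_1e^{\lambda^n_k}$.

Along a subsequence, $\lambda_k^n\to\lambda_k\in[0,\infty]$ for all $k$. Let $J=\{k:\lambda_k<\infty\}$. The vectors $X_n=(e^n_k)_{k\in J}$ take their values in a fixed compact subset of $\R^J$, so their laws converge along a further subsequence. By Skorokhod's theorem, there are random vectors $Y_n$ with the same laws which converge almost surely to some $(e_k)_{k\in J}$. Enlarge the probability space by drawing $\pi_n$ from the invariant measure of $\Gamma_n$, conditioned on $X_n=Y_n$.

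Then $e^n_k\to e_k$ in $L^2(\Omega)$ for $k\in J$, and the $e_k$ are orthonormal. The lower bound on $\lambda_k^n$ controls the tails of the spectral expansions. Hence $P^n_t\to\sum_{k\in J}e^{-\lambda_kt}e_k\otimes e_k$ in norm for every $t>0$.

(ii) Let $(w_k)$ be dense in $\dom L$ for the graph norm. The laws of the vectors $(\partial\ell_nw_k)_k$ are tight in $\R^{\mathbb N}$, because each coordinate is bounded in $L^2$. A subsequence therefore generates a Young measure $(\mu_x)_{x\in\Omega}$, see \cite{CRV}. Let $\widehat\Omega=\Omega\times\R^{\mathbb N}$, with the measure $\sigma(dx)\mu_x(d\xi)$.

For a finite combination $w=\sum a_kw_k$, the function $Dw=\sum a_k\xi_k$ satisfies \eqref{eq:D}, and hence $\|Dw\|_2\le\|(1-L)w\|_2$. So $D$ is well defined and extends to $\dom L$ by density. The maps $\partial\ell_n$ obey the same bound, so \eqref{eq:D} extends as well.
\end{proof}

\end{document}
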